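\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\HFL}{HFL}
\DeclareMathOperator{\HFLR}{HFLR}
\DeclareMathOperator{\GC}{GC}
\DeclareMathOperator{\gr}{gr}
\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BP}{\mathbb P}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Pp}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title{Real link Floer homology of real plane curve singularities}
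\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The link of a real plane curve singularity is symmetric under complex conjugation, so it has a real link Floer homology. We prove that the Euler characteristic of this homology is the Poincar\'e series obtained by integrating over the projectivized ring of real function germs. This is a real form of the theorem of Campillo, Delgado and Gusein-Zade on the Alexander polynomial. If all branches are real, or if the curve has at most three irreducible components over $\BR$, we identify the homology itself with the Borel--Moore homology of complements of real subspace arrangements. The proofs use a localization theorem for the minus version of link Floer homology. They also give the real Alexander polynomial of every symmetric $L$--space link.
\end{abstract}

\maketitle

\section{Introduction}

Campillo, Delgado and Gusein-Zade \cite{cdg,cdg2} showed that the multivariable Alexander polynomial of an algebraic link can be read from the ring of functions on the singular curve. It is an integral, with respect to the Euler characteristic, over the projectivization of this ring. Gorsky and N\'emethi \cite{gn} lifted this identity to link Floer homology.

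For curves defined over $\BR$, the equivalent definitions of the complex Poincar\'e series split into several different series \cite{cdgR}. Three of them were computed for one curve valuation in \cite{cdgR}; see \cite{cdgR2} for a divisorial valuation. The remaining one is the integral over the real projectivized ring. It was set aside in \cite{cdgR} because it did not appear to be computable. To our knowledge, no link invariant was known to correspond to it.

On the topological side, Guth and Manolescu \cite{gm} constructed a real Heegaard Floer theory for $3$--manifolds with an involution. Hendricks \cite{hen} and Xiao \cite{xiao} extended it to symmetric knots and links. Its Euler characteristic, the real Alexander polynomial, is not determined by the classical one in general: it distinguishes strong inversions of the same knot \cite{xiao}. The real groups have been computed by machine for small knots \cite{xiao}. For $L$--space knots, Hendricks found the ranks of the hat version without the homological grading, which does not determine the Euler characteristic.

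In this paper we connect the two theories: {\it the integral over the real ring of functions is the Euler characteristic of the real link Floer homology, for every real plane curve singularity}. When all branches are real, we show for every Alexander grading that the following numbers are equal:
\begin{itemize}
\item[(a)] the rank of the real link Floer homology,
\item[(b)] the number of chambers of a real projective hyperplane arrangement,
\item[(c)] the absolute value of the corresponding coefficient of the integral,
\item[(d)] the rank of the ordinary link Floer homology.
\end{itemize}

The main difficulty is to compare the real and the ordinary Floer complexes. Hendricks' localization theorem, which is based on work of Seidel--Smith and Large, concerns the hat version, where discs avoid all basepoints. We need discs which cross basepoints, and then bubbling makes the square of the real differential nonzero. We construct the comparison map by an obstruction argument in the algebra of positive domains of a grid diagram.

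One case remains incomplete. If the curve has non-real branches and at least four irreducible components over $\BR$, we obtain the Euler characteristic, the support and a spectral sequence, but we do not prove that the spectral sequence collapses.

Section \ref{s:floer} reviews the Floer complexes and section \ref{s:hilb} treats the ring of real functions. The comparison map is constructed in section \ref{s:bruhat} and applied in section \ref{s:loc}. The main proofs are completed in section \ref{s:main}, and section \ref{s:ex} contains examples.

\subsection{Notation}
Homology is taken over $\BF=\BZ/2$. Let $\tau$ be the complex conjugation of $S^3\subset\BC^2$. All the involutions induced by it are denoted by $\tau$ or by a bar, and their fixed elements are called {\it symmetric}. An oriented link $L=L_1\cup\dots\cup L_r$ is {\it symmetric} if $\tau(L)=-L$. (In \cite{xiao} such links are called generalized strongly invertible.)

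Let $\Omega$ be the set of orbits of $\tau$ on $\{1,\dots,r\}$, and let $e_i$ be the basis vectors of $\BZ^r$. For $\omega\in\Omega$ and $K\subset\Omega$ put $e_\omega=\sum_{i\in\omega}e_i$ and $e_K=\sum_{\omega\in K}e_\omega$. The symmetric vectors $v=\sum v_\omega e_\omega$ form a sublattice $\BZ^\Omega\subset\BZ^r$, and we write $t^v=\prod t_\omega^{v_\omega}$. The coordinatewise order is denoted by $\succeq$.

\subsection{The Poincar\'e series}
Let $C\subset(\BC^2,0)$ be a reduced curve germ with a real equation, and let $L$ be its link. Then $L$ is symmetric, and $\Omega$ is the set of irreducible components of $C$ over $\BR$. Let $\Ee=\BR\{x,y\}$, and let $\nu(f)$ be the vector of orders of $f$ on the branches of $C$. Put
$$
\Hh_\BR(v)=\{f\in\Ee:\nu(f)=v\},\qquad
\Pp(t)=\int_{\BP\Ee}t^{\nu(f)}\,d\chi .
$$
The measure is defined in \ref{ss:measure}. We write $\HFLR^-(L,v)$ for the real link Floer homology in Alexander grading $v\in\BZ^\Omega$. Its gradings are normalized as in Theorems \ref{th:gn} and \ref{th:C}.

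\begin{theorem}\label{th:A}
For every reduced real plane curve singularity,
$$\Pp(t)=\sum_{v\in\BZ^\Omega}\chi\big(\HFLR^-(L,v)\big)\,t^v .$$
\end{theorem}

\subsection{The real arrangements}
The space $\BP\Hh_\BR(v)$ is either empty or the complement of a finite set of subspaces of codimension one or two in a projective space. Let $\overline H_*$ be its renormalized Borel--Moore homology (see \ref{ss:measure}), and let $h$ be the Hilbert function of $C$.

\begin{theorem}\label{th:B}
Let $v\in\BZ^\Omega$.
\begin{itemize}
\item[(a)] There is a spectral sequence with $E^2=\overline H_*(\BP\Hh_\BR(v))$ which converges to $\HFLR^-_*(L,v)$.
\item[(b)] $\HFLR^-(L,v)\neq0$ if and only if $v=\nu(f)$ for some $f\in\Ee$.
\item[(c)] The spectral sequence collapses at $E^2$ if all branches are real, or if $|\Omega|\le3$.
\item[(d)] If all branches are real, then $\HFLR^-(L,v)$ is concentrated in degree $-h(v)$. Its rank equals the number of connected components of $\BP\Hh_\BR(v)$, and also the rank of $\HFL^-(L,v)$.
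\end{itemize}
\end{theorem}

\subsection{$L$--space links and localization}
The link Floer complex is filtered by subcomplexes $A(v)$, and the real complex by subcomplexes $A_R(v)$. For an $L$--space link, $H_*(A(v))\simeq\BF[U]$ has its generator in some degree $-2h(v)$. The function $h$ is determined by the Alexander polynomials of the sublinks, and for algebraic links it is the Hilbert function \cite{gn}. Both theorems above follow from the next one.

\begin{theorem}\label{th:C}
Let $L$ be a symmetric $L$--space link. After one overall shift of the real Maslov grading, the following holds for all $v\in\BZ^\Omega$. The group $H_q(A_R(v))$ is $\BF$ for $q\le-h(v)$ and zero otherwise, and the inclusions $A_R(v+e_K)\subset A_R(v)$ are injective on homology. Moreover,
\begin{equation}\label{eq:chi}
\chi\big(\HFLR^-(L,v)\big)=\frac12\sum_{K\subset\Omega}(-1)^{|K|+h(v+e_K)} .
\end{equation}
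\end{theorem}

The comparison used in the proof is valid for all symmetric links. Its simplest case extends the rank inequality of \cite{hen} to the minus version.

\begin{theorem}\label{th:D}
Let $L$ be any symmetric link, and let $(\gr A(v),\partial)$ be the complex which computes $\HFL^-(L,v)$ from a real grid diagram. For $v\in\BZ^\Omega$ there is an ungraded isomorphism
$$\HFLR^-(L,v)\simeq H\big(\gr A(v),\,\partial+1+\tau\big).$$
In particular, $\dim\HFLR^-(L,v)\le\dim\HFL^-(L,v)$.
\end{theorem}

\section{Real link Floer homology}\label{s:floer}

\subsection{Grid diagrams and domains}
For grid homology see \cite{most,oss}. A {\it real grid diagram} is a toroidal $n\times n$ grid diagram with a reflection $\tau$ of the torus. The fixed circle of $\tau$, called the {\it axis}, runs diagonally through $n$ squares. The reflection exchanges rows with columns, and preserves the set of $O$--markings and the set of $X$--markings. Each invariant component of the link has one $O$ and one $X$ on the axis. Symmetric links are represented by such diagrams \cite{xiao}. We fix any one of them with $n\ge3$.

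A {\it state} is a set of $n$ lattice points, one on each horizontal and on each vertical circle. A {\it domain} $D$ from a state $x$ to a state $y$ assigns integers $n_s(D)$ to the squares $s$, so that around each lattice point $c$
\begin{equation}\label{eq:corner}
n_{NE}+n_{SW}-n_{NW}-n_{SE}=[c\in x]-[c\in y].
\end{equation}
It is {\it positive} if all $n_s(D)\ge0$, and {\it trivial} if all $n_s(D)=0$. Its reflection $\bar D$ is a domain from $\bar x$ to $\bar y$. The Maslov index $\mu$ is additive, and a positive domain $D$ is a concatenation of $\mu(D)$ empty rectangles.

Let $\BA$ be the algebra of possibly infinite $\BF$--linear combinations of positive domains. The product $DE$ is the concatenation, with $D$ first; it is zero if the states do not match. A {\it line} is a row or a column. A line is a domain from any state to itself, and the sum over all states is a central element of $\BA$, which we denote by the same letter. Let $\partial\in\BA$ be the sum of all empty rectangles. A line has one decomposition into two rectangles, and any other positive domain of index two has two. Hence
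\begin{equation}\label{eq:d2}
\partial^2=\sum_{z\ \rm line}z .
\end{equation}

\subsection{Review of link Floer homology}
Let $\GC$ be the free module generated by the states over the polynomial ring with one variable $U_o$ for each $O$--marking $o$. It has a basis of {\it monomials} $U^kx$. A positive domain $D$ from $x$ to $y$ acts on the right by
$$U^kx\cdot D=U^k\prod_oU_o^{n_o(D)}\,y,$$
and it kills the monomials of the other states. The row $R_o$ and the column $C_o$ through $o$ both act as $U_o$. The element $\partial$ acts as the grid differential. One has $H_*(\GC)\simeq\BF[U]$, where every $U_o$ acts as $U$.

Let $M$ be the Maslov grading, and let $a\in\BZ^r$ be the negative of the Alexander grading. A domain $D$ lowers $M$ by $\mu(D)$, and raises $a_i$ by its total multiplicity at the $X$--markings of $L_i$. The reflection acts on $\GC$, sending $U_o$ to $U_{\bar o}$. It commutes with $\partial$ and preserves $M$. We normalize $a$ so that $a(\bar\xi)=\overline{a(\xi)}$.

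Let $A(v)$ be the span of the monomials with $a\succeq v$, and let $\gr A(v)$ be its quotient spanned by those with $a=v$. Then $\HFL^-(L,v)=H_*(\gr A(v))$.

A link is an {\it $L$--space link} if all its sufficiently large surgeries are $L$--spaces. By the large surgery theorem \cite{mo}, in this case $H_*(A(v))\simeq\BF[U]$ for every $v$, and each $U_o$ acts as $U$. We denote the degree of the generator by $-2h(v)$, so that $h(\bar v)=h(v)$. If $o$ lies on $L_i$, then $A(v)\supset A(v+e_i)\supset U_oA(v)$. Both inclusions are therefore injective on homology, and
\begin{equation}\label{eq:steps}
\begin{aligned}
\dim H_*\big(A(v)/A(v+e_i)\big)&=h(v+e_i)-h(v),\\
\dim H_*\big(A(v+e_i)/U_oA(v)\big)&=1-h(v+e_i)+h(v).
\end{aligned}
\end{equation}
This use of the two inclusions comes from \cite{oslens,gn}.

\subsection{The real differential}
Real Floer homology counts $\tau$--invariant holomorphic strips in the $n$-th symmetric product of the torus. Equivalently, it counts strips between the product $\mathbb T_\alpha$ of the horizontal circles and the fixed Lagrangian. Let $\delta\in\BA$ be the sum of the domains of the invariant strips of real index one, counted modulo translation. It does not depend on the markings. Let $1_R$ be the sum of the trivial domains at the symmetric states. We use only the following facts from \cite[\S\S2, 4]{gm} and \cite[\S2.1]{xiao}.
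\begin{itemize}
\item[(R1)] $\delta$ is a finite sum of nontrivial positive symmetric domains between symmetric states.
\item[(R2)] There is a function $\sigma$ on the symmetric states such that the real index of a class from $x$ to $y$ is $\mu/2+\sigma(x)-\sigma(y)$.
\item[(R3)] $\delta^2=Q\cdot1_R$, where $Q=\sum_{R\ \rm row}R\bar R$.
\end{itemize}
Here (R3) is the usual curvature formula, with the ends of the moduli spaces sorted by their domains. Indeed, the disc bubbles of index two on $\mathbb T_\alpha$ are the rows, and each is counted once \cite[Theorem 5.5]{oslink}. A disc on the fixed Lagrangian doubles to a sphere, so it has index at least $n\ge3$ and does not contribute.

For a subquotient $B$ of $\GC$ with a $\tau$--invariant monomial basis, let $B_R$ be the span of its symmetric monomials. Put $m_o=U_o$ if $o=\bar o$, and $m_o=U_oU_{\bar o}$ otherwise. Then $\GC_R$ is a free module over the polynomial ring in the $m_o$. The real Maslov grading is the relative $\BZ$--grading $M_R=M/2+\sigma$. The operator $\delta$ has degree $-1$, and $U^k$ has degree $-\sum k_o$.

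By (R3), $\delta^2$ acts on $\GC_R$ as $\sum_oU_oU_{\bar o}=\eps^2$, where
$$\eps=\sum_{o=\bar o}U_o .$$
Hence $\partial_R=\delta+\eps$ is a differential of degree $-1$. It preserves $A_R(v):=A(v)_R$ for every $v\in\BZ^\Omega$. We set
$$\HFLR^-(L,v)=H_*\big((\gr A(v))_R,\partial_R\big).$$
On this quotient $\eps$ acts by zero, and $\partial_R$ counts the strips which avoid the $X$--markings. So the sum of these groups over $v$ is the group $\HFLR^-$ of \cite{xiao}. The grading by $v$ refines the real Alexander grading used there.

\begin{lemma}\label{lem:w}
All the products $U_oU_{\bar o}$ induce the same operator on $H_*(A_R(v))$. This operator is the square of an operator $w$ of degree $-1$, and $H_*(A_R(v))$ is finitely generated over $\BF[w^2]$. The same holds for $\GC_R$.
\end{lemma}

\begin{proof}
We differentiate (R3), as in the usual construction of basepoint actions. For a square $s$, let $\delta_s$ and $\delta_s^{(2)}$ be obtained from $\delta$ by multiplying each domain by $n_s$ and by $\binom{n_s}{2}$ respectively. They preserve $A_R(v)$ and commute with $\eps$. If $s$ lies in the row $R$ and the column $C$, then
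$$\delta\delta_s+\delta_s\delta=(R\bar R+C\bar C)1_R .$$
This proves the first claim. If $s$ is on the axis, the right hand side vanishes, so $w=\delta_s$ is a chain map. In this case the identity $\binom{a+b}2=\binom a2+ab+\binom b2$ gives
$$\delta^{(2)}_s\delta+w^2+\delta\delta^{(2)}_s=R\bar R\,1_R.$$
Finally, the homology is finitely generated over the polynomial ring in the $m_o$, and either $m_o$ or $m_o^2$ acts as $w^2$.
\end{proof}

\section{The Hilbert function and the real Poincar\'e series}\label{s:hilb}

\subsection{The Hilbert function}
Let $\Oo=\BC\{x,y\}$. For $v\in\BZ^r$ put $J(v)=\{f\in\Oo:\nu(f)\succeq v\}$ and $\Hh(v)=\{f\in\Oo:\nu(f)=v\}$. The Hilbert function of $C$ is $\dim\Oo/J(v)$.

\begin{theorem}[Gorsky--N\'emethi \cite{gn,gn2}]\label{th:gn}
The link of $C$ is an $L$--space link. For a suitable shift of the Alexander grading, $h(v)=\dim\Oo/J(v)$ and
$\HFL^-_*(L,v)\simeq H^{-2h(v)-*}(\BP\Hh(v))$.
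\end{theorem}

This shift is compatible with our convention $a(\bar\xi)=\overline{a(\xi)}$, because the Hilbert function of a real curve is invariant under $\tau$ and under no nonzero translation.

For $v\in\BZ^\Omega$ the ideal $J(v)$ is invariant under conjugation. Therefore $J_\BR(v)=J(v)\cap\Ee$ has real codimension $h(v)$ in $\Ee$, and
$$\Hh_\BR(v)=J_\BR(v)\setminus\bigcup_{\omega\in\Omega}J_\BR(v+e_\omega).$$

\subsection{The measure and the homology}\label{ss:measure}
Fix $v\in\BZ^\Omega$ and an ideal $I\subsetneq J_\BR(v+e_\Omega)$ of finite codimension $d+1$ in $\Ee$. Put
$$P_K=\BP\big(J_\BR(v+e_K)/I\big),\qquad Y=P_\emptyset\setminus\bigcup_\omega P_{\{\omega\}} .$$
Then $\dim P_K=d-h(v+e_K)$, and $\BP\Hh_\BR(v)$ is the preimage of $Y$. Shrinking $I$ replaces $Y$ by a vector bundle over it, whose rank is the increase of $d$. Hence the groups
$$\overline H_q(\BP\Hh_\BR(v)):=H^{BM}_{q+d}(Y)$$
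do not depend on $I$. Their Euler characteristic $(-1)^d\chi_c(Y)$ is the {\it measure} of $\BP\Hh_\BR(v)$, that is, the coefficient of $t^v$ in $\Pp(t)$. This is the real version of the measure of \cite{cdg3}, with the class of the affine line replaced by $\chi_c(\BR)=-1$. It is normalized so that the units have measure $1$.

Since $\chi(\BR\BP^k)=(1+(-1)^k)/2$, inclusion and exclusion give
\begin{equation}\label{eq:P}
\Pp(t)=\frac12\sum_{v\in\BZ^\Omega}\ \sum_{K\subset\Omega}(-1)^{|K|+h(v+e_K)}\,t^v .
\end{equation}

\subsection{The real lattice complex}
Let $T(k)$ be the graded vector space which is $\BF$ in each degree $\le-k$ and zero otherwise. For $k\le k'$ we regard $T(k')$ as a subspace of $T(k)$. Define
$$\Ll(v)=\bigoplus_{K\subset\Omega}T\big(h(v+e_K)\big),$$
where the degrees of the $K$--summand are raised by $|K|$. The differential is the sum of the inclusions of the $K$--summand into the $(K\setminus\{\omega\})$--summands, $\omega\in K$. This is the local lattice complex of \cite{gn} on the symmetric sublattice, with a variable of degree $-1$ in place of $U$.

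\begin{lemma}\label{lem:lattice}
$H_*(\Ll(v))\simeq\overline H_*(\BP\Hh_\BR(v))$.
\end{lemma}

\begin{proof}
Triangulate $P_\emptyset$ so that all $P_K$ are subcomplexes. The total complex of the cube $\{C_*(P_K)\}_K$ computes $H_*(P_\emptyset,\bigcup_\omega P_{\{\omega\}})=H^{BM}_*(Y)$. For each $q$ choose a simplicial cocycle generating $H^q(P_\emptyset)$. It restricts to a generator on $P_K$ if $q\le\dim P_K$, and to the zero cochain otherwise. These cocycles define quasi-isomorphisms $C_*(P_K)\to H_*(P_K)$ which commute with the inclusions.

After a shift by $d$, the cube $\{H_*(P_K)\}$ agrees with $\{T(h(v+e_K))\}$ in degrees $\ge-d$. In each lower degree the second cube is constant, so its total complex is acyclic.
\end{proof}

\section{Domains and the Bruhat order}\label{s:bruhat}

We now construct an element of the domain algebra which intertwines the real and the ordinary differentials. The method of filtering domains by their multiplicities along one row and one column, and then using the Bruhat order, is due to Manolescu and Sarkar \cite{ms}. Smith theory was applied to Bruhat intervals by Hultman \cite{hul}.

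\subsection{Planar domains}
Fix a square $p$ on the axis. The {\it hook} is the union of the row and the column of $p$. A domain is {\it planar} if it vanishes on the hook. A domain between two given states is determined by its multiplicities on the hook, and these can be prescribed arbitrarily. Let $\partial_0$ and $\delta_0$ be the planar parts of $\partial$ and $\delta$. Every line meets the hook, so $\partial_0^2=\delta_0^2=0$.

Cutting the torus along the hook identifies states with permutations. Write $y\le x$ if the planar domain from $x$ to $y$ is positive. This is the Bruhat order \cite[Theorem 2.1.5]{bb}, and $\tau$ is an automorphism of it. Let $x_0$ be its least element.

A row $R$ outside the hook defines a simple reflection $s$, which exchanges the two horizontal circles bounding $R$. The states $y$ and $sy$ are joined, in exactly one direction, by a planar rectangle contained in $R$. The column $\bar R$ defines a simple reflection $\bar s$ acting on the other side.

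Suppose that $x$ is symmetric and $sx<x$. Then also $x\bar s<x$, so $x$ is the largest element of the double coset $W=\{x,sx,x\bar s,sx\bar s\}$. The elements of $W$ are exactly the states joined to $x$ by a planar domain supported in $R\cup\bar R$. Hence $W$ is an interval $[y,x]$. It has two or four elements, and $x$ and $y$ are the only symmetric ones.

\begin{lemma}\label{lem:descent}
In this situation the planar domain from $x$ to $y$ occurs in $\delta$. In particular, if a single square on the axis is a rectangle from a symmetric state, then it occurs in $\delta$.
\end{lemma}

\begin{proof}
By (R3), the domain $R\bar R$ from $x$ to $x$ is a product $EF$ of two terms of $\delta$. It meets the hook in two squares, exchanged by $\tau$, with multiplicity one. Since $E$ and $F$ are symmetric, one of them is planar. If $F$ were planar, it would start at an element of $W$ larger than $x$. So $E$ is planar. It ends at a symmetric element of $W$ other than $x$, which must be $y$.

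For the last claim choose a hook which avoids the square. Then $W$ has two elements, and $E$ is the square.
\end{proof}

\subsection{Acyclicity}
From now on fix a square $Z$, and let $p$ be the square of the axis in the row of $Z$. The case $Z=p$ is allowed. The hook row contains $Z$, and the hook column contains $\bar Z$.

Let $m\ge0$ be an integer function on the squares of the hook which vanishes at $Z$ and $\bar Z$. Let $G(x,m)$ be the span of the positive domains from $x$ whose multiplicities on the hook are $m$. It is a finite complex with differential $f\mapsto f\partial_0$.

\begin{lemma}\label{lem:acyclic}
The complex $G(x,m)$ is acyclic, except when it is spanned by one of the following domains:
\begin{itemize}
\item[(i)] the trivial domain at $x_0$;
\item[(ii)] the square $p$, regarded as a rectangle ending at $x_0$. This case requires $Z\ne p$.
\end{itemize}
\end{lemma}

\begin{proof}
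Let $D_y$ be the domain from $x$ to $y$ with hook multiplicities $m$. Suppose that for some row $R$ outside the hook, the set of $y$ with $D_y$ positive is invariant under the reflection $s$ of $R$. Filter the complex by the total multiplicity outside $R$. The associated graded differential counts the planar rectangles in $R$, so it cancels $D_y$ against $D_{sy}$. Hence $G(x,m)$ is acyclic. We consider three cases.

First suppose that $m$ is nonzero at a square other than $p$. Applying $\tau$ if necessary, we may assume that this square is in the hook column. Move along this column to $\bar Z$ without passing through $p$. We find a row $R$ outside the hook and an adjacent row $R'$ such that, in the hook column, $m$ is larger in $R$ than in $R'$. By \eqref{eq:corner}, the difference between the multiplicities of a domain in two adjacent rows varies by at most one. For every $D_y$ this difference is at least $1$ in the hook column, so it is nonnegative in all columns. Thus $D_y$ is positive as soon as it is nonnegative outside $R$. This condition is invariant under $s$.

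Next suppose that $m=0$. The positive $D_y$ correspond to $y\in[x_0,x]$. If $x\ne x_0$, choose $s$ with $sx<x$. The interval is invariant under $s$ by the lifting property \cite[Proposition 2.2.7]{bb}.

Finally, suppose that $m$ is nonzero only at $p$, and that $G(x,m)\neq0$. Equation \eqref{eq:corner} at the lower left and upper right corners of $p$ shows that $m(p)=1$ and that both corners belong to $x$. So $p$ is a rectangle from $x$ to a state $x'$, and $G(x,m)=p\cdot G(x',0)$. The previous case applies.
\end{proof}

\begin{remark}\label{rem:tate}
Let $x$ be symmetric. If $G(x,m)$ is acyclic, then so is $G(x,m)+G(x,\bar m)$ with the differential $f\mapsto f\partial_0+f+\bar f$. Indeed, take a contraction for $\partial_0$ which lowers $\mu$ by one. Its commutator with the new differential is the identity plus a nilpotent operator.
\end{remark}

\subsection{A deformation of the differential}\label{ss:deform}
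Let $\BA_Z$ be the quotient of $\BA$ by the domains which cover $Z$ or $\bar Z$. The two lines of the hook vanish in $\BA_Z$. We weight the rectangles so as to reconcile \eqref{eq:d2} with (R3).

List one line from each $\tau$--orbit as follows. For each pair $o\ne\bar o$ of markings choose one of them, $o$, and list $R_o,C_o$ consecutively. After that list the rows $R_o$ with $o=\bar o$. Call the resulting sequence $z_1,\dots,z_n$, and put
$$
g=\sum_jz_j,\qquad
\ell_j=\begin{cases}z_1+\dots+z_{j-1}&\text{if $z_j$ is a row},\\ z_1+\dots+z_j&\text{if $z_j$ is a column}.\end{cases}
$$
Set $\lambda_{z_j}=1+\bar\ell_j$ and $\lambda_{\bar z_j}=1+\ell_j$. A line $z$ outside the hook meets the hook in one square $s(z)$. Give a positive domain $D$ the weight $\prod_z\lambda_z^{n_{s(z)}(D)}$, and let $\partial^\lambda$ be the weighted sum of the empty rectangles. It is $\tau$--invariant. The weights are central and multiplicative, so \eqref{eq:d2} gives in $\BA_Z$
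\begin{equation}\label{eq:dl2}
(\partial^\lambda)^2=\sum_z\lambda_zz=g+\bar g+\sum_{i\ne j}z_i\bar z_j=g+\bar g+g\bar g+Q .
\end{equation}

On the space $\Dd=1_R\BA_Z$ of domains which start at symmetric states, define
$$d(f)=\delta f+f\partial^\lambda+\big(f+(1+g)\bar f\big).$$
The three operators on the right commute. Their squares are the multiplications by $Q$, by \eqref{eq:dl2}, and by $g+\bar g+g\bar g$. Hence $d^2=0$.

\begin{proposition}\label{prop:Phi}
There is an element $\Phi\in\Dd$ such that $d\Phi=0$ and $\Phi-1_R$ is a sum of nontrivial domains.
\end{proposition}

\begin{proof}
Filter $\Dd$ by the total multiplicity on the hook. The filtration is complete, and its graded pieces are finite-dimensional. The associated graded differential is
$$d_0f=\delta_0f+f\partial_0+f+\bar f.$$

We first find a planar solution $\Phi_0$ of $d_0\Phi_0=0$. Regard planar domains as operators on the span of the states, and put $\partial'=\partial_0+1+\tau$. For each symmetric $x$ we need an element $\phi(x)$ in the span of $[x_0,x]$ such that
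$$\partial'\phi(x)=\phi(\delta_0x)$$
and $x$ occurs in $\phi(x)$. Put $\phi(x_0)=x_0$ and use induction on the Bruhat order. For $x\ne x_0$, the element $\phi(\delta_0x)$ is a $\partial'$--cycle in the span of $[x_0,x]$. This complex is acyclic by Lemma \ref{lem:acyclic} and Remark \ref{rem:tate}, so the equation has a solution $\phi(x)$.

To see that $x$ occurs in $\phi(x)$, choose $s$ with $sx<x$. Project the equation to the quotient complex spanned by the interval $W=[y,x]$. By Lemma \ref{lem:descent} and the induction hypothesis, the right hand side becomes $y$. In this quotient $\partial'y=0$. If $|W|=4$, we also have $\partial'(sx)=\partial'(x\bar s)=y+sx+x\bar s$. So $y$ is not the boundary of a combination of elements of $W\setminus\{x\}$, as required.

Now let $\Dd'\subset\Dd$ consist of the sums of domains which meet the hook, excluding the domain (ii) of Lemma \ref{lem:acyclic}. The excluded domain is symmetric and has index one, so it can occur in $d(D)$ only if $D$ is trivial. Thus $\Dd'$ is a subcomplex. Filter each of its graded pieces further by the length of the initial state. This removes the term $\delta_0f$, and leaves a direct sum of the acyclic complexes of Remark \ref{rem:tate}. Hence $\Dd'$ is acyclic.

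All domains in $d\Phi_0$ meet the hook. The domain (ii), if it exists, occurs once in $\Phi_0\partial^\lambda$, and once in $\delta\Phi_0$ by Lemma \ref{lem:descent}. So $d\Phi_0$ is a cycle in $\Dd'$. Write $d\Phi_0=d\Phi_1$ with $\Phi_1\in\Dd'$, and take $\Phi=\Phi_0+\Phi_1$.
\end{proof}

\section{Localization}\label{s:loc}

\subsection{Blocked complexes}
\begin{definition}
Let $B=B_1/B_2$, where $B_2\subset B_1\subset\GC$ are spanned by monomials and are stable under $\tau$ and under positive domains. We say that $B$ is {\it blocked at} a square $Z$ if every positive domain which covers $Z$ acts on $B$ by zero.
\end{definition}

Let $\widehat B$ be the product of the $M$--homogeneous parts of $B$. These parts are finite-dimensional and vanish in large degrees. If $B$ is blocked at $Z$, then $\BA_Z$ acts on $\widehat B$.

\begin{lemma}\label{lem:ineq}
If $H_*(B,\partial)$ is finite-dimensional, then
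$\dim H(\widehat B,\partial+1+\tau)\le\dim H_*(B,\partial)$.
\end{lemma}

\begin{proof}
Choose a deformation retraction of $(B,\partial)$ onto its homology, with a homotopy of degree $1$. The composite of this homotopy with $1+\tau$ raises the degree, so it is locally nilpotent. By the perturbation lemma, $H(B,\partial+1+\tau)$ is the homology of a differential on $H_*(B,\partial)$.

The module $B$ is finitely generated over the Noetherian ring of $\tau$--invariant polynomials in the $U_o$, and $\partial+1+\tau$ is linear over this ring. The module $\widehat B$ is the completion of $B$ at the homogeneous maximal ideal. Completion is exact, and it does not increase the dimension of a finite-dimensional module.
\end{proof}

\begin{proposition}\label{prop:loc}
Let $B$ be blocked at $Z$. Assume one of the following:
\begin{itemize}
\item[(a)] $Z$ lies on the axis;
\item[(b)] every $U_o$ with $o=\bar o$ acts on $B$ by zero;
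\item[(c)] $H_*(B_R,\partial_R)$ vanishes outside two consecutive degrees.
\end{itemize}
Then $H(\widehat B_R,\partial_R)\simeq H(\widehat B,\partial+1+\tau)$. Consequently,
$\dim H_*(B_R,\partial_R)\le\dim H_*(B,\partial)$.
\end{proposition}

\begin{proof}
We evaluate the elements of \ref{ss:deform} on $\widehat B$. Since $R_o+C_o$ acts by zero, $g$ acts as $\eps$. For the same reason $\lambda_z$ acts as $1$ if the $O$--marking of $z$ is off the axis. If $o=\bar o$, then $\lambda_{R_o}$ and $\lambda_{C_o}$ both act as the $\tau$--invariant unit
$$\kappa_o=1+\sum U_{o'},$$
where $o'$ runs over the markings on the axis listed before $o$. In the products below, $o$ runs over the $O$--markings on the axis other than $p$.

Fix such an $o$. The centers of $o$, $s(R_o)$, $p$ and $s(C_o)$ are the corners of a $\tau$--invariant square on the torus. Summing \eqref{eq:corner} over the lattice points in this square gives, for any domain from $x$ to $y$,
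\begin{equation}\label{eq:four}
n_{s(R_o)}+n_{s(C_o)}=n_p+n_o+c_o(y)-c_o(x).
\end{equation}
Here $c_o(x)$ is, up to a fixed sign, the number of points of $x$ in the square. In particular $c_o(\bar x)=c_o(x)$.

Put $\pi=\prod_o\kappa_o$, and twist the action of $\BA_Z$ by multiplying each domain $D$ by $\pi^{-n_p(D)}$. The twisted action is still compatible with $\tau$, and the lines act as before. Let $\tilde\delta$ and $\tilde\partial$ be the twisted actions of $\delta$ and $\partial^\lambda$. Apply the equation $d\Phi=0$ to a symmetric monomial $\xi$, and add $\eps\,\xi\Phi$ to both sides. We see that $\Phi$ defines a chain map
\begin{equation}\label{eq:map}
\big(\widehat B_R,\ \tilde\delta+\eps\big)\longrightarrow
\big(\widehat B,\ \tilde\partial+(1+\eps)(1+\tau)\big).
\end{equation}
Filter both sides by $M$. The associated graded map is the inclusion $(B_R,0)\to(B,1+\tau)$. It is a quasi-isomorphism, because $\tau$ permutes the monomials. The filtrations are complete, so \eqref{eq:map} is a quasi-isomorphism.

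Next we remove the weights on the right. For a monomial $\xi=U^kx$ put
$$\Lambda(\xi)=(1+\eps)^{M(\xi)}\prod_o\kappa_o^{\,k_o+c_o(x)} .$$
The assignment $\xi\mapsto\Lambda(\xi)\xi$ extends to a continuous $\BF$--linear automorphism $\Psi$ of $\widehat B$, since it is the identity plus terms which lower $M$. It commutes with $\tau$. By \eqref{eq:four}, a rectangle which takes $\xi$ to $\eta$ enters $(1+\eps)^{-1}\tilde\partial$ with the factor $\Lambda(\eta)/\Lambda(\xi)$. Therefore
$$\Psi\circ(\partial+1+\tau)=\big((1+\eps)^{-1}\tilde\partial+1+\tau\big)\circ\Psi .$$
Multiplying a differential by the unit $1+\eps$ does not change its homology. So the right side of \eqref{eq:map} has homology $H(\widehat B,\partial+1+\tau)$.

It remains to treat the left side. In case (a) we have $n_p=0$, and in case (b) the unit $\pi$ acts as $1$. In both cases $\tilde\delta+\eps=\partial_R$. In general, $\tilde\delta+\eps$ differs from $\partial_R$ by terms which lower $M_R$ by at least two. By the perturbation lemma, its homology is that of a differential on $H(\widehat B_R,\partial_R)$ which lowers $M_R$ by at least two. In case (c) this differential is zero. The inequality now follows from Lemma \ref{lem:ineq}.
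\end{proof}

\subsection{Proof of Theorem \ref{th:D}}
The complex $\gr A(v)$ is finite-dimensional and is blocked at every $X$--marking. All the $U_o$ act on it by zero. Apply Proposition \ref{prop:loc}(b). \qed

\section{Real Floer homology of $L$--space links and algebraic links}\label{s:main}

\subsection{Nonvanishing}
Proposition \ref{prop:loc} gives upper bounds. We also need a lower bound.

\begin{lemma}\label{lem:inf}
For every real grid diagram and every $v\in\BZ^\Omega$, the homology of $A_R(v)$ is infinite-dimensional.
\end{lemma}

\begin{proof}
Let $E$ be the quotient of $\GC_R$ by all the elements $m_o-1$. It is spanned by the symmetric states. Its differential is $\delta+n$, since the number of $O$--markings on the axis has the parity of $n$. Thus $E$ does not depend on the markings. We claim that $E$ is not acyclic.

To prove this, place all the $O$--markings on the axis. Let $x$ be the state formed by the lattice points of the axis. Consider a symmetric domain between $x$ and another state, in either direction. At a point of $x$ which moves, \eqref{eq:corner} shows that one of the two adjacent squares of the axis has odd multiplicity. A term of $\delta$ from $x$ to itself also covers an $O$, for degree reasons. Hence $x$ spans a direct summand of the quotient of $\GC_R$ by all the $U_o$. It follows that $H=H_*(\GC_R)$ is nonzero.

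The complex $\GC/U_o$ is blocked at $o$ and has one-dimensional homology. By Proposition \ref{prop:loc}(a), the kernel and the cokernel of $U_o$ on $H$ have total dimension at most one. By Lemma \ref{lem:w}, $H$ is a finitely generated graded $\BF[U_o]$--module. So $H\simeq\BF[u]$, and every $U_o$ acts as $u$. In particular, $H$ is nonzero after localization at the maximal ideal generated by the $U_o-1$. By Nakayama's lemma, this property of the homology persists as we divide the complex by these elements one at a time. This proves the claim.

Return to the original markings. If $H_*(\GC_R)$ were finite-dimensional, then $m_o-1$ would act on it invertibly, and $E$ would be acyclic. So it is infinite-dimensional, and by Lemma \ref{lem:w} every power of $w^2$ has infinite rank on it. A large power of $\prod_oU_oU_{\bar o}$ maps $\GC_R$ into $A_R(v)$. Hence some power of $w^2$ factors through $H_*(A_R(v))$.
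\end{proof}

\subsection{Proof of Theorem \ref{th:C}}
Fix $v\in\BZ^\Omega$, an orbit $\omega$, and an $O$--marking $o$ on a component $L_i$ with $i\in\omega$. Put $b=h(v+e_\omega)-h(v)$. Consider two complexes:
\begin{itemize}
\item $B'$ is the quotient of $A(v)$ spanned by the monomials with $a_j=v_j$ for all $j\in\omega$;
\item $B''$ is the quotient of $A(v+e_\omega)$ spanned by the monomials divisible by neither $U_o$ nor $U_{\bar o}$.
\end{itemize}
The first is blocked at every $X$--marking of $L_i$, and the second is blocked at $o$. Their real parts are
$$B'_R=A_R(v)/A_R(v+e_\omega),\qquad B''_R=A_R(v+e_\omega)/m_oA_R(v).$$

{\it Step 1. The ordinary complexes.} We claim that
\begin{equation}\label{eq:bounds}
\dim H_*(B')\le b,\qquad\dim H_*(B'')\le|\omega|-b .
\end{equation}
For $|\omega|=1$ this is \eqref{eq:steps}. For $|\omega|=2$ there are exact sequences
\begin{gather*}
0\to A(v+e_{\bar\imath})/A(v+e_\omega)\to A(v)/A(v+e_i)\to B'\to0,\\
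0\to A(v+e_i)/U_oA(v)\xrightarrow{\ U_{\bar o}\ }A(v+e_\omega)/U_oA(v+e_{\bar\imath})\to B''\to0 .
\end{gather*}
The bounds follow from \eqref{eq:steps} and the equality $h(v+e_i)=h(v+e_{\bar\imath})$.

{\it Step 2. The module $H=H_*(A_R(v))$.} If $L$ has an invariant component, let $\omega$ be this component, and use its two markings on the axis. Then Proposition \ref{prop:loc}(a) applies to $B'$ and $B''$. If $L$ has no invariant component, take any $\omega$. Then there are no markings on the axis, and Proposition \ref{prop:loc}(b) applies. In both cases
$$\dim H_*\big(A_R(v)/m_oA_R(v)\big)\le|\omega| .$$
The left side is the total dimension of the kernel and the cokernel of $m_o$ on $H$.

Put $u=U_o$ in the first case and $u=w$ in the second, so that $m_o$ acts as $u^{|\omega|}$. By Lemmas \ref{lem:w} and \ref{lem:inf}, $H$ is a finitely generated graded $\BF[u]$--module with a free summand. This summand already contributes $|\omega|$, and any other summand would contribute more. So $H\simeq\BF[u]$. We conclude that $H_*(A_R(v))\simeq T(h_R(v))$ for some function $h_R$. Moreover $w^2$ acts injectively, and hence so do all the $m_o$.

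{\it Step 3. The degrees.} Now let $\omega$ be arbitrary, and put $k=h_R(v+e_\omega)-h_R(v)$. Consider the inclusion $A_R(v+e_\omega)\to A_R(v)$ and the map $m_o:A_R(v)\to A_R(v+e_\omega)$. Both composites are the multiplication by $m_o$, so both maps are injective on homology. The second one has degree $-|\omega|$. Therefore
$$\dim H_*(B'_R)=k,\qquad\dim H_*(B''_R)=|\omega|-k,$$
and each of these groups lies in at most two consecutive degrees. Proposition \ref{prop:loc}(c) and \eqref{eq:bounds} give $k\le b$ and $|\omega|-k\le|\omega|-b$. Hence $k=b$, and $h_R-h$ is constant. We normalize $M_R$ so that $h_R=h$.

{\it Step 4. The Euler characteristic.} The quotient $A_R(v)/A_R(v+e_K)$ has Euler characteristic
$\frac12\big((-1)^{h(v)}-(-1)^{h(v+e_K)}\big)$.
The subcomplexes $A_R(v+e_\omega)$ are spanned by monomials, and their intersections are the $A_R(v+e_K)$. So inclusion and exclusion give \eqref{eq:chi}. \qed

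\subsection{Proofs of Theorems \ref{th:A} and \ref{th:B}}
By Theorem \ref{th:gn}, Theorem \ref{th:C} applies to the link of $C$, and $h$ is the Hilbert function. Comparing \eqref{eq:chi} with \eqref{eq:P} proves Theorem \ref{th:A}. We turn to Theorem \ref{th:B}.

(a) We use the iterated cone, as in \cite{gn}. The complex $(\gr A(v))_R$ is quasi-isomorphic to the total complex of the cube $\{A_R(v+e_K)\}_{K\subset\Omega}$. Filter this complex by $|K|$. By Theorem \ref{th:C}, the $E^1$ page is $\Ll(v)$. Lemma \ref{lem:lattice} identifies the $E^2$ page.

(b) If $\Hh_\BR(v)$ is empty, then $E^2=0$. Otherwise $h(v+e_\omega)>h(v)$ for all $\omega$, so the column $|K|=0$ of $E^2$ contains a class of degree $-h(v)$. It is a cycle on every page. It is never a boundary, since $\dim Y=d-h(v)$ and so $E^2$ vanishes in higher degrees.

(c) If all branches are real, then $Y$ is empty or is the complement of a nonempty arrangement of projective hyperplanes. So it is a disjoint union of open cells of dimension $d-h(v)$. Thus $E^2$ lies in the single degree $-h(v)$, and the spectral sequence collapses.

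Suppose that $|\Omega|\le3$. The differential $d^1$ is injective on the column $|K|=|\Omega|$. So a higher differential can only end in the column $|K|=0$. Besides the class found in (b), this column contains at most one class. It has degree $-h(v)-1$, and it exists only if all the $P_{\{\omega\}}$ have codimension two. In that case $Y$ is connected. Hence the class found in (b) spans $E^2$ in degree $-h(v)$, and the second class is not a boundary either.

(d) The proof of (c) shows that $\HFLR^-(L,v)$ lies in degree $-h(v)$ and has one generator for each chamber. The number of chambers of a real arrangement equals the total Betti number of its complexified complement, and the cohomology of this complement has no torsion \cite{zas,ors}. By Theorem \ref{th:gn}, this number is the rank of $\HFL^-(L,v)$. \qed

\section{Examples}\label{s:ex}

\subsection{}
Below $\BF_{(q)}$ denotes a copy of $\BF$ in degree $q$.

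\smallskip
{\noindent\bf A. The two real forms of the Hopf link.}
For a node, $h(a,b)=a+b-1$ if $a,b>0$, and $h(a,0)=h(0,a)=a$ if $a\ge0$.

For the curve $xy=0$, the space $\BP\Hh_\BR(0,0)$ has one chamber. For $a,b>0$ the space $\BP\Hh_\BR(a,b)$ has two, distinguished by the sign of the ratio of the two leading coefficients. The other spaces are empty. Hence
$$\HFLR^-(L,(0,0))=\BF_{(0)},\qquad\HFLR^-(L,(a,b))=\BF_{(1-a-b)}^{\,2},$$
and
$$\Pp(t_1,t_2)=\frac{1+t_1+t_2-t_1t_2}{(1+t_1)(1+t_2)} .$$
For the curve $x^2+y^2=0$, conjugation exchanges the two components. For $a>0$ the space $Y$ is a vector bundle over $\BR\BP^1$. Hence
$$\HFLR^-(L,(0,0))=\BF_{(0)},\qquad\HFLR^-(L,(a,a))=\BF_{(1-2a)}\oplus\BF_{(-2a)},\qquad\Pp(t)=1 .$$

\smallskip
{\noindent\bf B. Knots.}
Let $L$ be a strongly invertible $L$--space knot with Alexander polynomial $\Delta$. Write $\Delta(t)/(1-t)=\sum_{k\ge0}t^{s_k}$, where $0=s_0<s_1<\cdots$. Then $h(s_k)=k$. By Theorem \ref{th:C}, $\HFLR^-(L,s_k)=\BF_{(-k)}$, and the other groups vanish. The hat version is the quotient by a variable of degree $-1$. So the real Alexander polynomial is, up to a unit and the choice of variable,
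$$\Delta^R(t)=(1+t)\sum_{k\ge0}(-1)^kt^{s_k}.$$
It does not depend on the strong inversion. For the singularities $x^2=y^3$ and $x^3=y^4$ it equals $1+t-t^2$ and $1+t-t^3+t^5-t^6$ respectively. Thus $\Pp(t)$ is in general not a ratio of cyclotomic polynomials, unlike the three series computed in \cite{cdgR}.

\smallskip
{\noindent\bf C. Real lines.}
Let $C$ consist of $r$ distinct real lines, so that $L$ is the torus link $T(r,r)$. Take $v=(k,\dots,k)$ with $0\le k<r$. Then $h(v)=k(k+1)/2$. The arrangement consists of $r$ hyperplanes in general position in the projective space of binary forms of degree $k$. Hence $\HFLR^-(L,v)$ lies in degree $-k(k+1)/2$ and has rank $\sum_{i=0}^k\binom{r-1}{i}$. The group $\HFL^-(L,v)$ has the same rank, but it is spread over $k+1$ consecutive degrees.

\end{document}
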